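\documentclass[12pt]{article}

\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Cut}{\mathrm{Cut}}

\title{Interfaces for two variants of the contact process,\\ without renewal times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alvarenga and Valesin proved that the one-dimensional contact-and-barrier process and multitype contact process have tight interfaces, whose positions obey a central limit theorem. We give a short proof of their results that treats both models at once. Tightness follows from a union bound over time intervals. The same bound shows that two copies of the process, started one time unit apart and driven by the same marks in the frame of the interface, soon move in parallel. A telescoping sum then reduces the central limit theorem to a classical one for functions of an i.i.d.\ sequence. No renewal structure is needed, and the process is never conditioned on an infection path.
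\end{abstract}

\section{Introduction}

In the contact process of Harris~\cite{Harris} on $\Z$, each particle dies at rate $1$ and places a child on each vacant neighbouring site at rate $\lambda$. This paper concerns two variants in which the space available to the population has a moving boundary.

In the contact-and-barrier process of Alvarenga and Valesin~\cite{AV}, the boundary is a random walker whose rates depend on the particles. In the multitype contact process of Neuhauser~\cite{Neuhauser}, it is the edge of a second species. The five theorems below are those of~\cite{AV}. Our contribution is the proof.

\subsection{Definition of the models and main results}

\subsubsection*{Classical contact process}

Let $\lambda_c$ be the critical value for survival. For $\lambda>\lambda_c$, the rightmost particle of the process started from $(-\infty,0]$ has a deterministic asymptotic speed $\alpha=\alpha(\lambda)>0$; see~\cite{Durrett}.

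\subsubsection*{Contact-and-barrier process}

Fix $\lambda>\lambda_c$ and rates $r_\leftarrow,r^0_\to,r^1_\to\ge0$. The process starts from the \emph{Heaviside configuration}: a barrier at $0$ and a particle at every positive site. Particles follow the contact dynamics, but cannot be born on the barrier. The barrier steps left at rate $r_\leftarrow$. It steps right at rate $r^0_\to$ if the target site is vacant, and at rate $r^1_\to$ if it is occupied, in which case it kills the occupant.

Let $B_t$ and $\ell_t$ be the positions of the barrier and of the leftmost particle, and let $i_t=(B_t+\ell_t)/2$. Consider the condition
\begin{equation}\label{A1}\tag{A1}
\min\{r^0_\to,r^1_\to\}-r_\leftarrow>-\alpha .
\end{equation}

\begin{theorem}[Speed of the barrier]\label{t:speed}
If $r^1_\to\le r^0_\to$ or \eqref{A1} holds, then $B_t/t$ converges almost surely and in $L^1$ to a constant $\mathbf B$.
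\end{theorem}

The next two results hold under \eqref{A1}, and also under
\begin{equation}\label{A2}\tag{A2}
r^1_\to\le r^0_\to\quad\text{and}\quad \mathbf B>-\alpha .
\end{equation}

\begin{theorem}[Tightness of the interface]\label{t:tightB}
Under \eqref{A1} or \eqref{A2},
$\lim_{L\to\infty}\sup_{t\ge0}\PP(\ell_t-B_t>L)=0$.
\end{theorem}

\begin{theorem}[CLT for the interface position]\label{t:cltB}
Under \eqref{A1} or \eqref{A2}, $(i_t-\mathbf Bt)/\sqrt t$ converges in distribution to $\mathcal N(0,\sigma^2)$. Here $\sigma>0$ unless all three barrier rates vanish.
\end{theorem}

\begin{remark}
The exception is left implicit in~\cite{AV}. It is necessary: if the barrier never moves, then Theorem~\ref{t:tightB} forces $\sigma=0$.
\end{remark}

\subsubsection*{Multitype contact process}

Fix $\lambda_1,\lambda_2>\lambda_c$. A particle of type $i\in\{1,2\}$ dies at rate $1$ and places a child of its own type on each vacant neighbouring site at rate $\lambda_i$. The Heaviside configuration, from which we start, now has type $1$ on $(-\infty,0]$ and type $2$ on $[1,\infty)$. Let $r_t$ be the position of the rightmost particle of type $1$, let $\ell_t$ be that of the leftmost particle of type $2$, and let $i_t=(r_t+\ell_t)/2$.

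\begin{theorem}[Tightness of the interface]\label{t:tightM}
We have $\lim_{L\to\infty}\sup_{t\ge0}\PP(\ell_t-r_t>L)=0$.
\end{theorem}

\begin{theorem}[CLT for the interface position]\label{t:cltM}
There are $\mu\in\mathbb R$ and $\sigma>0$ such that $(i_t-\mu t)/\sqrt t$ converges in distribution to $\mathcal N(0,\sigma^2)$.
\end{theorem}

\subsection{Interfaces and related work}

Interface tightness was studied for the voter model by Cox and Durrett~\cite{CD}. For the multitype contact process with $\lambda_1=\lambda_2$, tightness is due to Valesin~\cite{Valesin} and the invariance principle to Mountford and Valesin~\cite{MV}.

To our knowledge, the only earlier proof of Theorems~\ref{t:speed}--\ref{t:cltM} in full is that of~\cite{AV}. It finds renewal times in the spirit of Kuczek~\cite{Kuczek}. To do so, it resamples the graphical construction beyond extremal infection paths, following den Hollander and dos Santos~\cite{dHdS}, and rebuilds the process as a patchwork of pieces, once for each model. Extremal paths also underlie the recent regeneration scheme of~\cite{MSTV}. We avoid these constructions, and accordingly do not recover the i.i.d.\ structure of~\cite{AV}.

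Several of our ideas are borrowed. From~\cite{AV} we take the focus on times at which the two sides are adjacent, and the insight that the interface remembers its past through backward clusters that die out late. The subadditivity argument of Section~\ref{s:sub} is also theirs; we include its proof.

Coupling copies of a process as seen from an edge, in order to prove a central limit theorem, goes back to Galves and Presutti~\cite{GP}; see~\cite{Terra,Heeszel} for recent uses. Mountford and Vares~\cite{MVares} proved a central limit theorem for random walks whose rates are local functions of a supercritical contact process. They too compare the environment with a freshly started one, in repeated attempts during which the walker stands still. The identity~\eqref{e:edge} is the usual crossing argument~\cite{Durrett}, and Lemma~\ref{l:gordin} is Gordin's martingale approximation~\cite{Gordin}.

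\subsection{Overview}

Section~\ref{s:prelim} states the classical facts that we use about the contact process. Section~\ref{s:stat} states a central limit theorem for stationary sequences, which is proved in Section~\ref{s:gordin}.

Section~\ref{s:main} contains the argument. We follow the interface with a \emph{marker} that jumps at bounded rate. Because of this bound, the influence of the marks at time $m$ on the neighbourhood of the marker at time $n$ can be estimated by conditioning at time $m$ and summing over polynomially many sites. This replaces the resampling used in~\cite{AV}. It gives tightness, and then a coupling of the processes started at times $0$ and $1$.

\section{Preliminaries on the contact process}\label{s:prelim}

Throughout, $\epsilon$ denotes a bounded non-increasing function that decays faster than every power. It depends only on the rates and may change at each occurrence; for example, $\sum_{k\ge L}k^2\epsilon(\sqrt k)\le\epsilon(L)$. A bound of a probability by $\epsilon(k)$ need only be checked for large $k$. The letters $j,k,m,n,u,L$ denote integers.

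A \emph{graphical construction} consists of independent Poisson processes on $\mathbb R$: death marks at rate $1$ at each site, and arrows at rate $\lambda$ from each site to each neighbour. An \emph{infection path} is a right-continuous $\Z$-valued function of time that avoids death marks and jumps only along arrows. We write $\rightsquigarrow$ for connection by such a path. The \emph{free process} started at time $m$ is
\[
\eta^m_t=\{x:\ \Z\times\{m\}\rightsquigarrow(x,t)\},\qquad t\ge m .
\]
Note that $\eta^m_t\subseteq\eta^{m+1}_t$ for $t\ge m+1$.

Let $\lambda>\lambda_c$, and let $\tau^{\rm ext}$ be the extinction time of the process started from one site. We use two estimates of Durrett and Griffeath~\cite{DG}; see also \cite[Theorem~VI.3.23 and Corollary~VI.3.22]{Liggett}. For each $a<\alpha$ there are $c,C>0$ such that, for all $t>0$,
\begin{gather}
\PP(t<\tau^{\rm ext}<\infty)\le Ce^{-ct},\label{e:ext}\\
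\PP\big([0,\infty)\times\{0\}\rightsquigarrow(-\infty,-at]\times\{t\}\big)\ge1-Ce^{-ct}.\label{e:ld}
\end{gather}
We also use Harris' inequality \cite[Theorem~20.4]{LP}: two events that are preserved by adding arrows and deleting death marks are non-negatively correlated.

\begin{lemma}\label{l:cp}
Let $\lambda>\lambda_c$ and $0\le a<\alpha$.
\begin{itemize}
\item[\rm(a)] For $x\in\Z$ and $s\ge1$, we have $\PP(x\in\eta^1_t\setminus\eta^0_t\text{ for some }t\ge s)\le\epsilon(s)$.
\item[\rm(b)] With probability at least $1-\epsilon(k)$, there is an infection path $\gamma:[0,k]\to\Z$ such that $\gamma(k)\le-ak$ and $k^{3/4}<\gamma(t)\le k^2/2$ for all $t\le\sqrt k$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By time reversal, $\PP(x\in\eta^1_j\setminus\eta^0_j)=\PP(j-1<\tau^{\rm ext}\le j)$ for $j\ge2$. Suppose that $x\in\eta^1_t\setminus\eta^0_t$ for some $t\in[j-1,j]$, and apply the strong Markov property at the first such time. With probability at least $e^{-1-2\lambda}$, no death mark or arrow hits $x$ from then until time $j$, so that $x\in\eta^1_j\setminus\eta^0_j$. Now use~\eqref{e:ext} and sum over $j\ge s$.

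(b) Apply~\eqref{e:ld} with a speed in $(a,\alpha)$. With probability at least $1-\epsilon(k)$, some path starts in $[2k^{3/4},\infty)$ and is in $(-\infty,-ak]$ at time $k$. If it violates one of the other bounds, then it crosses, from right to left, either $[k^{3/4},2k^{3/4}]$ by time $\sqrt k$ or $[0,k^2/2]$ by time $k$. Crossing $j$ given consecutive bonds by time $t$ requires $j$ successive arrows, which has probability $\PP(\mathrm{Poisson}(\lambda t)\ge j)$. So both possibilities have probability at most $\epsilon(k)$.
\end{proof}

\section{A lemma for stationary sequences}\label{s:stat}

The following standard result takes the place of the renewal lemmas of~\cite{AV}. Its last assertion will be used to prove that $\sigma>0$.

\begin{lemma}\label{l:gordin}
Let $(\omega_n)_{n\in\Z}$ be i.i.d., with shift $(\theta\omega)_n=\omega_{n+1}$. For $n\ge1$, let $D_n\in L^2$ be a function of $\omega_1,\dots,\omega_n$, and suppose that $\sum_n\|D-D_n\|_2<\infty$ for some $D$. Put
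\[
\mu=\E D,\qquad S_n=\sum_{m=0}^{n-1}D\circ\theta^m .
\]
Then $(S_n-\mu n)/\sqrt n$ converges in distribution to $\mathcal N(0,\sigma^2)$ for some $\sigma\ge0$. If $\sigma=0$, then $S_n-S_n'\to0$ in $L^2$, where $S_n'$ is obtained from $S_n$ by replacing $\omega_{n-1}$ with an independent copy.
\end{lemma}

\section{The two interfaces}\label{s:main}

We construct both models in Section~\ref{s:gc} and deal with the speed of the barrier in Section~\ref{s:sub}. From then on we assume \eqref{A1} or \eqref{A2} for the barrier model. Section~\ref{s:good} bounds the size of the interface, Sections~\ref{s:cuts} and~\ref{s:cutproofs} give the coupling, and Section~\ref{s:proofs} concludes.

To share notation, in the barrier model we say that all particles have type $2$ and put $r_t=B_t$. The \emph{gap} is $G_t=\ell_t-r_t$, and $t$ is an \emph{adjacency time} if $G_t=1$. The \emph{edge particles} are the one at $\ell_t$ and, in the multitype model, the one at $r_t$. Each type has its own free processes; we omit the type from the notation. Statements about type $2$ transfer to type $1$ by the reflection $x\mapsto1-x$.

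\subsection{Graphical construction in a moving frame}\label{s:gc}

The \emph{noise} $\omega$ consists of an independent graphical construction for each type. In the barrier model it also contains a left clock of rate $r_\leftarrow$ and a right clock of rate $r_\to=\max\{r^0_\to,r^1_\to\}$. Each ring of the right clock carries an independent uniform label in $[0,r_\to]$. Let $\F_t$ be generated by the noise up to time $t$.

We single out a Poisson process $N$ of finite rate $\nu$. In the barrier model it consists of the rings of both clocks. In the multitype model it consists of the type $1$ arrows from $0$ to $1$ and the type $2$ arrows from $1$ to $0$. We write $N(s,t]$ for its number of points in $(s,t]$.

\begin{definition}[Frames]
A \emph{frame} is an adapted right-continuous process $(Y_t)_{t\ge0}$, with $Y_0=0$, that moves only at points of $N$ and only by $\pm1$. We obtain $\HH^Y$ from $\omega$ by translating each arrow and death mark at time $t>0$ by $Y_{t-}$.
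\end{definition}

For every frame $Y$ and every $m\ge0$,
\begin{equation}\label{e:frame}
\text{given $\F_m$, the part of $\HH^Y$ after time $m$ has the law of $\omega$ after time $m$.}
\end{equation}
This is clear if $Y$ is stopped at time $m$. Stopping $Y$ at the $j$th point of $N$ after $m$, rather than the $(j-1)$th, only translates the subsequent marks by an amount known at that point. By the strong Markov property this does not change the law. Letting $j\to\infty$ gives~\eqref{e:frame}.

We now build the process together with a frame $X$, the \emph{marker}. The \emph{side} of type $2$ at time $t$ is $\{x>X_t\}$, and that of type $1$ is $\{x\le X_t\}$. Start from the Heaviside configuration. Between points of $N$, the marker stands still and each type evolves on its side using $\HH^X$. At points of $N$ we proceed as follows.
\begin{itemize}
\item In the barrier model, $X=B$. It steps left at a left ring. At a right ring it steps right if the label is at most $r^j_\to$, where $j\in\{0,1\}$ is the number of particles at $X+1$.
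\item In the multitype model, a point of $N$ is an arrow of $\HH^X$ between $X$ and $X+1$. It causes a birth if its tail holds a particle of its type and its head is vacant. In that case the marker steps in the direction of the arrow.
\end{itemize}
By~\eqref{e:frame}, the process has the required law. We have $r_t\le X_t<\ell_t$, and the gap decreases only by unit steps, at bounded rate. On a bounded time interval the marker has bounded range, and infinitely many sites in each direction have no death mark. Hence $r$ and $\ell$ are finite and have finitely many jumps there.

By induction over the points of $N$, a site is occupied by type $i$ at time $t$ if and only if it is reached from time $0$ by a type $i$ path that always stays on its side. It follows that, with the free process built from $\HH^X$,
\begin{equation}\label{e:edge}
\{\text{sites occupied by type $2$ at time $t$}\}=\eta^0_t\cap[\ell_t,\infty).
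\end{equation}
Indeed, take a path to $(\ell_t,t)$ that stays on its side, and any path from time $0$ to $(x,t)$ with $x\ge\ell_t$. Paths cannot cross without meeting, so their pointwise maximum is an infection path. It stays on its side and ends at $x$.

\subsection{Subadditivity}\label{s:sub}

This subsection concerns only the barrier model.

\begin{lemma}\label{l:sub}
If $r^1_\to\le r^0_\to$, then $B_t/t$ converges almost surely and in $L^1$ to a constant $\mathbf B$. Under \eqref{A1} or \eqref{A2}, there is $a\in[0,\alpha)$ such that, for all $m\ge0$ and $k\ge1$,
\begin{equation}\label{e:barrier}
\PP(B_{m+k}-B_m<-ak\mid\F_m)\le\epsilon(k).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $r^1_\to\le r^0_\to$. At time $m$, fill all sites to the right of the barrier, and run this second process on $\HH^X$ with no further translation. It keeps two properties: it contains all particles of the original process, and its barrier $B'$ satisfies $B'\le B$. The only point to check is that if $B'=B$ and $B'$ steps right, then so does $B$. This holds because $r^1_\to\le r^0_\to$.

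So $V_{m,n}=B'_n-B_m$ satisfies $B_n\ge B_m+V_{m,n}$ and $|V_{m,n}|\le N(m,n]$. By~\eqref{e:frame}, the process $(V_{m,m+k})_k$ is independent of $\F_m$ and has the law of $(B_k)_k=(V_{0,k})_k$. In particular, $(V_{jk,(j+1)k})_{j\ge0}$ is i.i.d.\ for each $k$. Under these conditions the subadditive ergodic theorem \cite[Theorem~VI.2.6]{Liggett}, applied to $-V$, states that $B_n/n$ converges almost surely and in $L^1$ to a constant. Real times are covered by $|B_t-B_n|\le N(n,n+1]$ for $t\in[n,n+1]$.

Under \eqref{A2}, choose $a\in[0,\alpha)$ with $\mathbf B>-a$, and then an integer $b$ with $\E B_b>-ab$. Given $\F_m$, the increment $B_{m+k}-B_m$ is at least a sum of $\lfloor k/b\rfloor$ independent copies of $B_b$, minus the number of rings in the remaining time. These variables have exponential moments, so Chernoff's bound gives~\eqref{e:barrier}. Under \eqref{A1}, the increment dominates that of a random walk with drift $\min\{r^0_\to,r^1_\to\}-r_\leftarrow>-\alpha$, and Chernoff's bound applies again.
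\end{proof}

\subsection{Good intervals}\label{s:good}

\begin{definition}[Forgetful and good intervals]
Let $0\le m<n$ and $k=n-m$. The interval $[m,n]$ is \emph{forgetful} in a frame $Y$ if, for each type, the free processes built from $\HH^Y$ satisfy
\[
\eta^m_t=\eta^{m+1}_t\ \text{ on }[Y_t-k^2,Y_t+k^2]\qquad\text{for all }t\in[m+\sqrt k,\,n].
\]
It is \emph{good} if the following three conditions hold.
\begin{itemize}
\item[(G1)] It is forgetful in the frame $X$.
\item[(G2)] For some type, $\HH^X$ has an infection path $\gamma:[m,n]\to\Z$ that is on its side and within distance $k^2$ of the marker throughout $[m,m+\sqrt k]$, but is not on its side at time $n$.
\item[(G3)] The gap makes fewer than $k^2$ downward steps during $(m,n]$.
\end{itemize}
\end{definition}

The next lemma says that good intervals are typical, and the one after it that they keep the gap small.

\begin{lemma}\label{l:good}
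Given $\F_m$, the interval $[m,n]$ is good with probability at least $1-\epsilon(n-m)$. The same bound holds for being forgetful, uniformly over all frames.
\end{lemma}

\begin{lemma}\label{l:gap}
Let $j\ge0$ and $L\ge1$. If $[m,j+L]$ is good for every $0\le m\le j$, then $G_t\le L^2$ for all $t\in[j,j+1)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:good}]
Condition on $\F_m$ and use~\eqref{e:frame}. Outside an event of probability $\epsilon(k)$, we have $N(m,n]\le k^2$ and $N(m,m+\sqrt k]\le k^{3/4}$.

By the first bound, forgetfulness concerns only the $4k^2+1$ sites nearest to $Y_m$. So it follows from Lemma~\ref{l:cp}(a) and a union bound. Condition (G3) fails with probability at most $\epsilon(k)$, since the downward steps have bounded rate.

For (G2), apply Lemma~\ref{l:cp}(b) from the point $(X_m,m)$. By the second bound on $N$, for large $k$ the resulting type $2$ path satisfies $0<\gamma(t)-X_t\le k^2$ on $[m,m+\sqrt k]$. Also $\gamma(n)\le X_m-ak$. In the barrier model, take $a$ from Lemma~\ref{l:sub}; then $\gamma(n)\le X_n$ outside an event of probability $\epsilon(k)$. In the multitype model, take $a=0$. This path works if $X_n\ge X_m$, and the corresponding type $1$ path works if $X_n\le X_m$.
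\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:gap}]
Put $n=j+L$. By (G3) for $[j,n]$, it suffices to find an adjacency time in $[t,n]$. Suppose there is none.

The function $\phi(m)=m+\sqrt{n-m}$ is non-decreasing on $\{0,\dots,n\}$, and $\phi(j)\ge j+1>t$. So there is a least $m\in\{0,\dots,j\}$ for which $(\phi(m),n]$ contains no adjacency time. If $m=0$, put $s=0$. Otherwise, by minimality, we can choose an adjacency time $s\in(\phi(m-1),\phi(m)]$. In both cases $s$ is an adjacency time in $[m,\phi(m)]$.

Let $\gamma$ be the path given by (G2) for $[m,n]$, say of type $2$. Then $\gamma(s)\in\eta^m_s$ and $0<\gamma(s)-X_s\le(n-m)^2$. Condition (G1) for $[m',n]$ applies at the point $(\gamma(s),s)$ for every $m'<m$, since $s\ge\phi(m')$. Therefore $\gamma(s)\in\eta^0_s$. As $\ell_s=X_s+1$, identity~\eqref{e:edge} shows that $\gamma(s)$ is occupied by type $2$.

The path then remains occupied until it first leaves its side, which happens at a time in $(\phi(m),n]$. At that time, either the barrier jumps onto it, or it follows an arrow into a site held by the barrier or by type $1$. In each case the gap was $1$ just before. This contradicts the choice of $m$.
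\end{proof}

We now record a union bound that will be used twice. Suppose that events $E_{m,n}$ satisfy $\PP(E_{m,n}\mid\F_m)\le\epsilon(n-m)$. Let $E$ be their union over all intervals $[m,n]$ that contain a given $j$ and have length at least $L$. Then
\begin{equation}\label{e:union}
\PP(A\cap E)\le\epsilon(L)\,\PP(A)+\epsilon(u)\qquad\text{for all }u\ge0\text{ and }A\in\F_{j-u}.
\end{equation}
Indeed, at most $k+1$ of these intervals have length $k$. If $k\le u$, then $A\in\F_m$, and each contributes at most $\epsilon(k)\PP(A)$. If $k>u$, each contributes at most $\epsilon(k)$.

Combining~\eqref{e:union} with Lemmas~\ref{l:good} and~\ref{l:gap}, we obtain
\begin{equation}\label{e:gap}
\PP\Big(A\cap\Big\{\sup_{j\le t<j+1}G_t>L^2\Big\}\Big)\le\epsilon(L)\,\PP(A)+\epsilon(u),\qquad A\in\F_{j-u}.
\end{equation}
Take $A$ to be the whole space and let $u\to\infty$. This gives the first bound below; the second follows by taking $L=j$ in~\eqref{e:gap} and summing over $j$:
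\begin{equation}\label{e:tight}
\sup_{t\ge0}\PP(G_t>L)\le\epsilon(L),\qquad \PP(G_t>t^2\text{ for some }t>L)\le\epsilon(L).
\end{equation}

\subsection{Coupled copies}\label{s:cuts}

\emph{Copy $m$} is the process built as in Section~\ref{s:gc} from the noise after time $m$, started at time $m$ from the Heaviside configuration with its marker at $0$. Each copy places the noise around its own marker. We write $X^m_t$, $\ell^m_t$, $G^m_t$ for its observables, and put $X^m_t=0$ for $t\le m$. Copy $0$ is the original process. Statements about it apply to every copy by a time shift.

\begin{definition}[Matching and cuts]
Two copies \emph{match} at time $t$ if they have the same pair $(r_t-X_t,\ell_t-X_t)$. An integer $n\ge m$ is a \emph{cut} for copy $m$ if copies $m$ and $n$ match at all times $t\ge n$.
\end{definition}

This pair determines the states of the sites $X$ and $X+1$. So if two copies match throughout $[n,t)$, their markers make the same jumps during $(n,t]$. Our goal is the following.

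\begin{proposition}\label{p:couple}
Let $\tau$ be the least $n\ge2$ that is a cut for both copy $0$ and copy $1$. Then $\PP(\tau>k)\le\epsilon(k)$.
\end{proposition}

To compare copy $0$ with copy $n$, we use the spliced frame
\[
Y_t=X_{t\wedge n}+X^n_t .
\]
The marks of $\HH^Y$ are those of copy $0$ up to time $n$. Afterwards they are those of copy $n$, translated by $X_n$.

\begin{definition}[Orphan times]
A time $t\ge n$ is an \emph{orphan time} if an edge particle of copy $n$, translated by $X_n$, lies outside the free process $\eta^0_t$ of its type built from $\HH^Y$. Let $T_n$ be the supremum of $t-n$ over orphan times, with $\sup\varnothing=0$.
\end{definition}

Thus $T_n$ is determined by the noise after time $n$ and the sets $\eta^0_n-X_n$, one for each type. It can only decrease when these sets are enlarged. The following three lemmas are proved in Section~\ref{s:cutproofs}.

\begin{lemma}\label{l:first}
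If copies $0$ and $n$ match at time $n$, then the first later time at which they do not match, if there is one, is an orphan time.
\end{lemma}

\begin{lemma}\label{l:late}
For $u\ge0$ and $A\in\F_{n-u}$, we have $\PP(A\cap\{T_n>L\})\le\epsilon(L)\,\PP(A)+\epsilon(u)$.
\end{lemma}

Now consider two copies started at or before time $n-1$, and distinguish the second by a prime. Let $\Cut_n$ be the event that $n$ is a cut for both, and put
\[
F_n=\{N(n-1,n]=0\},\qquad Z_n=\max\{G_{n-1},G'_{n-1},T_n,T'_n\}.
\]
By~\eqref{e:gap} and Lemma~\ref{l:late}, for $u\ge1$ and $A\in\F_{n-u}$,
\begin{equation}\label{e:Z}
\PP(A\cap\{Z_n>L\})\le\epsilon(L)\,\PP(A)+\epsilon(u).\qquad\text{In particular, }\PP(Z_n>L)\le\epsilon(L).
\end{equation}

\begin{lemma}\label{l:fill}
For each $L\ge1$ there is $q>0$, independent of $n$ and of the starting times, such that for all $A\in\F_{n-1}$,
\[
\PP(A\cap F_n\cap\Cut_n)\ge q\Big(\tfrac12e^{-\nu}\,\PP(A)-\PP(A\cap\{Z_n>L\})\Big).
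\]
This remains true if the two copies use different noises up to time $n-1$, with $\F_{n-1}$ generated by both, provided their common noise after time $n-1$ is independent of $\F_{n-1}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:couple}]
Apply Lemma~\ref{l:fill} to copies $0$ and $1$, with $L$ so large that $\epsilon(L)\le e^{-\nu}/4$ in~\eqref{e:Z}. We obtain $p>0$ such that
\[
\PP(A\cap\Cut_n)\ge p\,\PP(A)-\epsilon(u)\qquad\text{for all }n\ge2,\ u\ge1,\ A\in\F_{n-u}.
\]
Fix $u\ge1$ and put $n_j=2ju$. Say that attempt $j$ \emph{succeeds} if copy $n_j$ matches both copies throughout $[n_j,n_j+u]$. Let $A_j$ be the event that none of the attempts $1,\dots,j$ succeeds. Then $A_j\in\F_{n_{j+1}-u}$ and $A_{j+1}\subseteq A_j\setminus\Cut_{n_{j+1}}$, so
\[
\PP(A_{j+1})\le(1-p)\,\PP(A_j)+\epsilon(u).
\]
By Lemma~\ref{l:first}, if attempt $j$ succeeds and $Z_{n_j}\le u$, then $n_j$ is a cut for both copies. Hence
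\[
\PP(\tau>2u^2)\le\PP(A_u)+\sum_{j=1}^u\PP(Z_{n_j}>u)\le(1-p)^u+u\,\epsilon(u),
\]
which decays faster than every power of $u$.
\end{proof}

\subsection{Proof of the properties of coupled copies}\label{s:cutproofs}

\begin{proof}[Proof of Lemma~\ref{l:first}]
Let $t$ be that time. Then $X=Y$ on $[0,t]$. After translating copy $n$ by $X_n$, the two copies have the same marker and use the same marks during $(n,t]$. In particular, copy $n$ contains all particles of copy $0$ up to time $t$.

Say that the type $2$ edges differ at time $t$, so that the edge of copy $n$ is at some $x<\ell_t$. A birth at $\ell_{t-}-1$ occurs in both copies or in neither. So the event at time $t$ is the removal of the common edge particle, by a death mark or by the barrier. Thus $x>\ell_{t-}$, and $x$ is vacant in copy $0$ just before time $t$. By~\eqref{e:edge}, $x\notin\eta^0_{t-}$. There is no arrow at time $t$, so $x\notin\eta^0_t$.
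\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:late}]
We may assume that $L\ge3$. Copy $n$ is independent of $A$. By~\eqref{e:tight}, at a cost of $\epsilon(L)\PP(A)$, we may therefore assume that $G^n_t\le(t-n)^2$ for all $t>n+L$.

An orphan time $t>n+L$ then provides, in the frame $Y$, a site of $\eta^n_t\setminus\eta^0_t$ within distance $(t-n)^2$ of $Y_t$. This site lies in $\eta^{m+1}_t\setminus\eta^m_t$ for some $0\le m<n$. With $k=\lceil t\rceil-m\ge L$, we have $t\ge m+k-1\ge m+\sqrt k$. So the interval $[m,\lceil t\rceil]$, which contains $n$, is not forgetful in the frame $Y$. Lemma~\ref{l:good} and~\eqref{e:union} complete the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:fill}]
Let $W$ be the event that all edge particles of copy $n$ during $[n,n+L]$ descend from its initial particles in $[-M,M]$. The edges jump finitely often, so we can fix an integer $M\ge L$ with $\PP(W)\ge1/2$. Put
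\[
H=A\cap F_n\cap W\cap\{Z_n\le L\}.
\]
Since $A$, $F_n$ and $W$ are independent, $\PP(H)\ge\frac12e^{-\nu}\PP(A)-\PP(A\cap\{Z_n>L\})$.

Let $K$ be the event that, in $\omega$, every point of $[1,M]\times\{n-1\}$ is joined to every point of $[1,M]\times\{n\}$ by a type $2$ path inside $[1,M]$. In the multitype model, require the same of type $1$ in $[-M,0]$. This event does not involve $N$, and $q=\PP(K)>0$ does not depend on $n$.

On $H\cap K$, the markers stand still during $(n-1,n]$, and both gaps are at most $M$ at time $n-1$. So at time $n$ both copies, seen from their markers, agree with the Heaviside configuration on $[-M,M]$. In particular they match copy $n$ at time $n$. Because $W$ occurs, they have no orphan time in $[n,n+L]$. Because $Z_n\le L$, they have none later. Lemma~\ref{l:first} gives $H\cap K\subseteq\Cut_n$.

Finally, condition on everything except the arrows and death marks in $(n-1,n]$ that do not belong to $N$. On $F_n$, adding such arrows or deleting such death marks does not move the markers, and can only enlarge the free processes at time $n$. So it can only decrease $T_n$ and $T_n'$, and it does not affect the other conditions defining $H$. Thus both $H$ and $K$ are preserved by these changes, and Harris' inequality gives $\PP(H\cap K)\ge q\,\PP(H)$.
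\end{proof}

\subsection{Proof of Theorems~\ref{t:speed}--\ref{t:cltM}}\label{s:proofs}

\begin{proof}[Proof of Theorems~\ref{t:tightB} and~\ref{t:tightM}]
Both follow from the first bound in~\eqref{e:tight}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:speed}, \ref{t:cltB} and~\ref{t:cltM}]
Let $\omega_n$ be the noise in $(n-1,n]$, shifted in time to $(0,1]$. Put
\[
D_n=X^0_n-X^1_n .
\]
After time $\tau$ the two markers make the same jumps. So $D=\lim_nD_n$ exists, and $|D-D_n|\le2N(0,\tau]\,\mathbf 1\{\tau>n\}$. By Proposition~\ref{p:couple},
\[
\PP(N(0,\tau]>k^2)\le\PP(\tau>k)+\PP(N(0,k]>k^2)\le\epsilon(k),
\]
so $N(0,\tau]$ has all moments. H\"older's inequality now gives $\|D-D_n\|_2\le\epsilon(n)$, and Lemma~\ref{l:gordin} applies.

We have $D_{n-m}\circ\theta^m=X^m_n-X^{m+1}_n$ for $m<n$. Telescoping gives
\begin{equation}\label{e:tele}
X_n=\sum_{m=0}^{n-1}D_{n-m}\circ\theta^m,\qquad
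S_n=\sum_{m=0}^{n-1}D\circ\theta^m=\lim_{t\to\infty}(X^0_t-X^n_t).
\end{equation}
Hence $\|X_n-S_n\|_2\le\sum_j\|D-D_j\|_2<\infty$, uniformly in $n$.

\medskip\noindent\emph{Law of large numbers.} By the ergodic theorem, $S_n/n\to\mu$ almost surely and in $L^1$. The same holds for $X_n/n$, because $\sum_n\E(X_n-S_n)^2/n^2<\infty$. It extends to real times, because $|X_t-X_n|\le N(n,n+1]$ for $t\in[n,n+1]$. Together with Lemma~\ref{l:sub}, this proves Theorem~\ref{t:speed}. It also shows that $\mu=\mathbf B$ in the barrier model.

\medskip\noindent\emph{Central limit theorem.} Since $|i_t-X_t|\le G_t$, the family $(i_t-S_{\lfloor t\rfloor})_{t\ge0}$ is tight. By Lemma~\ref{l:gordin}, $(i_t-\mu t)/\sqrt t$ converges in distribution to $\mathcal N(0,\sigma^2)$.

\medskip\noindent\emph{Positivity of $\sigma$.} In the barrier model, assume that some barrier rate is positive. We first claim that $\inf_{n\ge2}\PP(X_{n-1}\ne X_{n-2})>0$. By~\eqref{e:tight}, with probability at least $1/2$ the gap at time $n-2$ is below a fixed constant. From such a configuration, a bounded number of prescribed transitions moves the marker by one step:
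\begin{itemize}
\item in the multitype model, $X+1$ is vacated if necessary, and type $1$ advances to it;
\item if $r_\leftarrow>0$, the barrier steps left;
\item if $r^0_\to>0$, $X+1$ is vacated if necessary, and the barrier steps right;
\item if $r^1_\to>0$, the particles advance to $X+1$, and the barrier steps right.
\end{itemize}
The probability that these transitions occur within unit time, and nothing else happens in a fixed window around the marker, is bounded below. This proves the claim.

Now replace $\omega_{n-1}$ by an independent copy, and use primes for the resulting process. Let $A=\{X_{n-1}\ne X'_{n-1}\}$. With probability $e^{-\nu}$, independently of $\omega$, the new block has no point of $N$, and then $X'_{n-1}=X_{n-2}$. So $\PP(A)\ge c$ for some $c>0$ and all $n\ge2$.

Each of the two noises has the original law, so the bound $\PP(Z_n>L)\le\epsilon(L)$ holds for this pair of processes too. Choose $L$ with $\epsilon(L)\le ce^{-\nu}/4$. Lemma~\ref{l:fill} gives
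\[
\PP(A\cap F_n\cap\Cut_n)\ge qce^{-\nu}/4\qquad\text{for all }n\ge2 .
\]
On this event, \eqref{e:tele} yields $S_n=X_n=X_{n-1}$ and likewise $S'_n=X'_{n-1}$. These are distinct integers. So $S_n-S_n'$ does not tend to $0$ in $L^2$, and Lemma~\ref{l:gordin} gives $\sigma>0$.
\end{proof}

\section{Proof of Lemma~\ref{l:gordin}}\label{s:gordin}

\begin{proof}
Let $\mathcal G_m$ be generated by $(\omega_j)_{j>m}$. Note that $D$ is $\mathcal G_0$-measurable. Define
\[
g=\sum_{j\ge1}\E[D\circ\theta^{-j}-\mu\mid\mathcal G_0].
\]
Since $D_j\circ\theta^{-j}$ is independent of $\mathcal G_0$, the $j$th term has $L^2$ norm at most $\|D-D_j\|_2$. So the series converges in $L^2$. Shifting it gives $g\circ\theta=\E[D-\mu+g\mid\mathcal G_1]$. Hence $\Delta=D-\mu+g-g\circ\theta$ is $\mathcal G_0$-measurable, $\E[\Delta\mid\mathcal G_1]=0$, and
\[
S_n-\mu n=\sum_{m=0}^{n-1}\Delta\circ\theta^m+g\circ\theta^n-g .
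\]
The sum on the right has the same law as $\sum_{j=1}^n\Delta\circ\theta^{-j}$. The terms of the latter form a stationary, ergodic, square-integrable martingale difference sequence for the filtration $(\mathcal G_{-j})_{j\ge0}$. The martingale central limit theorem~\cite{Billingsley} states that such a sum, divided by $\sqrt n$, converges in distribution to $\mathcal N(0,\sigma^2)$ with $\sigma^2=\E\Delta^2$. Since $g\circ\theta^n-g$ is bounded in $L^2$, the first assertion follows.

If $\sigma=0$, then $S_n=\mu n+g\circ\theta^n-g$. The term $g\circ\theta^n$ does not depend on $\omega_{n-1}$, and $g$ is a function of $(\omega_j)_{j\ge1}$. Therefore
\[
\|S_n-S_n'\|_2\le2\,\big\|g-\E[g\mid\omega_1,\dots,\omega_{n-2}]\big\|_2\xrightarrow[n\to\infty]{}0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Harris} T.~E.~Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2 (1974), 969--988.

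\bibitem{AV} I.~Alvarenga and D.~Valesin. Interface for variants of the contact process. arXiv:2602.23149 (2026).

\bibitem{Neuhauser} C.~Neuhauser. Ergodic theorems for the multitype contact process. \emph{Probab. Theory Related Fields} 91 (1992), 467--506.

\bibitem{Durrett} R.~Durrett. On the growth of one dimensional contact processes. \emph{Ann. Probab.} 8 (1980), 890--907.

\bibitem{CD} J.~T.~Cox and R.~Durrett. Hybrid zones and voter model interfaces. \emph{Bernoulli} 1 (1995), 343--370.

\bibitem{Valesin} D.~Valesin. Multitype contact process on $\Z$: extinction and interface. \emph{Electron. J. Probab.} 15 (2010), 2220--2260.

\bibitem{MV} T.~Mountford and D.~Valesin. Functional central limit theorem for the interface of the multitype contact process. arXiv:1509.04339 (2015).

\bibitem{Kuczek} T.~Kuczek. The central limit theorem for the right edge of supercritical oriented percolation. \emph{Ann. Probab.} 17 (1989), 1322--1332.

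\bibitem{dHdS} F.~den Hollander and R.~S.~dos Santos. Scaling of a random walk on a supercritical contact process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 1276--1300.

\bibitem{MSTV} T.~Mountford, R.~Santos, C.~Terra and M.~E.~Vares. The contact process with temporary immunity on $\Z$. arXiv:2611.19114 (2026).

\bibitem{GP} A.~Galves and E.~Presutti. Edge fluctuations for the one dimensional supercritical contact process. \emph{Ann. Probab.} 15 (1987), 1131--1145.

\bibitem{Terra} C.~Terra. The modified boundary contact process: invariant measures and critical extinction. arXiv:2503.09732 (2025).

\bibitem{Heeszel} A.~Heeszel. Limiting speed and fluctuations for the boundary modified contact process. arXiv:2512.04431 (2025).

\bibitem{MVares} T.~Mountford and M.~E.~Vares. Random walks generated by equilibrium contact processes. \emph{Electron. J. Probab.} 20 (2015), no.~3, 1--17.

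\bibitem{Gordin} M.~I.~Gordin. The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.

\bibitem{DG} R.~Durrett and D.~Griffeath. Supercritical contact processes on $\Z$. \emph{Ann. Probab.} 11 (1983), 1--15.

\bibitem{Liggett} T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Billingsley} P.~Billingsley. The Lindeberg--L\'evy theorem for martingales. \emph{Proc. Amer. Math. Soc.} 12 (1961), 788--792.

\end{thebibliography}

\end{document}
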